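\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mL}{\boldsymbol{\Lambda}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
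\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Counting Unknowns Determines the Sample Complexity\\ of Sparse Dictionary Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many noiseless samples are needed to identify an unknown $n\times m$ dictionary, $m\ge n$, when each sample is a linear combination of $k$ randomly chosen columns. Neither the chosen columns nor their coefficients are revealed. A comparison of equations and unknowns shows that about $mn/(n-k)$ samples are necessary. Kabashima, Krzakala, M\'ezard, Sakata, and Zdeborov\'a (2016) predicted, by the nonrigorous replica method, that this number is also sufficient when $k$, $n$, and $m$ grow in proportion. We prove this prediction. More generally, we show that uniqueness of the sparsest factorization has a sharp threshold at
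$\max\{mn/(n-k),\,(m/k)\log m\}$
samples whenever $n-k\to\infty$ and $\log m=o(\sqrt n)$. The uniqueness is global: competing dictionaries and competing supports are arbitrary. The dictionary and the nonzero coefficients are only required to have a joint density. The proof builds on the Jacobian argument by which D\"orpinghaus \emph{et al.} (2014) showed that surplus output samples can take the place of pilot symbols on a fading channel.
\end{abstract}

\section{Introduction}

We study the number of samples that determine a sparsifying dictionary. Each of $p$ observed vectors in $\RR^n$ combines $k$ of the $m$ columns (\emph{atoms}) of a matrix $\mD$. The data matrix thus factors as $\mY=\mD\mX$ with $\mX$ sparse, and the observer knows neither factor. This model underlies sparse coding~\cite{olshausen} and underdetermined blind source separation~\cite{georgiev}. In both fields the learned atoms are given a physical meaning, which is justified only if the factorization is unique.

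The first uniqueness theorems were combinatorial. Aharon, Elad, and Bruckstein~\cite{aharon} used $(k+1)\binom mk$ samples, with several samples on every possible support. Hillar and Sommer~\cite{hillar} weakened the hypotheses, and Garfinkle and Hillar~\cite{garfinkle} added stability under noise and allowed fewer supports. For square dictionaries, Cohen and Gillis~\cite{cohen} showed that on the order of $m^3/(m-k)^2$ suitably placed samples suffice.

A second line of work takes the supports to be random. For square dictionaries, Spielman, Wang, and Wright~\cite{spielman} proved uniqueness from on the order of $m\log m$ samples. In the overcomplete case $m>n$, there are efficient algorithms that use polynomially many samples, under incoherence or moment assumptions and restrictions on $k$~\cite{arora,barak}. Sun and Huang~\cite{sun} proved global identifiability of overcomplete dictionaries for a criterion that combines the $\ell_1$ norm with a volume term. Their sample size is of order $m\log m$ when $n$ is proportional to $m$.

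A much more precise answer has been proposed in statistical physics~\cite{sakata,krzakala,kabashima}. Suppose that each entry of $\mX$ is nonzero with probability $\rho$, and that $n/m\to\alpha>\rho$ and $p/m\to\beta$. The prediction is that exact recovery becomes possible as soon as
\begin{equation}\label{eq:prediction}
\beta>\frac{\alpha}{\alpha-\rho},
\end{equation}
that is, as soon as the observations outnumber the unknowns. The derivation is not rigorous. Moreover, the mean-field treatment behind it was later found to omit terms that matter when the rank grows with the dimension~\cite{maillard}.

In summary, the counting bound~\eqref{eq:prediction} has been expected to be tight since 2013. To our knowledge, it has not been proved, and the available guarantees for overcomplete dictionaries with random supports do not come within a constant factor of it.

\subsubsection*{Contributions}
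We prove that uniqueness has a sharp threshold at
\begin{equation}\label{eq:pstar}
p^\star=\max\left\{\frac{mn}{n-k},\ \frac mk\log m\right\}
\end{equation}
provided that $n-k\to\infty$ and $\log m=o(\sqrt n)$. With $(1+\epsilon)p^\star$ samples, the true factorization is, with probability tending to one, the only sparsest factorization up to the order and scale of the atoms. With $(1-\epsilon)p^\star$ samples, it is not unique even if the supports are revealed. The second term in~\eqref{eq:pstar} is the number of samples needed to see every atom, and it matters only for $k<\log m$. The result covers every polynomial degree of overcompleteness, and sparsity levels from $k=1$ to $k=(1-o(1))n$. The prediction~\eqref{eq:prediction} follows from the same proof. These are statements about identifiability, and we do not give an efficient algorithm.

\subsubsection*{Proof Techniques}
Our starting point is the analysis of oversampled fading channels by D\"orpinghaus, Koliander, Durisi, Riegler, and Meyr~\cite{doerpinghaus}, which builds on~\cite{morgenshtern,koliander}. There, the noiseless output is bilinear in the fading and the data, and additional output samples bring no additional fading parameters. These samples can therefore replace pilots. To prove this, one finds a single point at which the Jacobian of the bilinear map is nonsingular, using a full-spark property, and concludes that the map is finite-to-one almost everywhere. In our problem, the dictionary plays the part of the fading, and each sample has $n-k$ surplus coordinates.

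Two further steps are needed. First, the Jacobian now depends on a large random pattern of overlapping supports. We show that its expected nullity can only increase if each sample is either erased or made very sparse, with suitable probabilities. The inequality used here is a case of the sampling inequality for submodular functions~\cite{feige}. For very sparse samples, a good point can be written down.

Second, finitely many solutions must be reduced to one, over all competing supports. We show that full rank of the Jacobian with one coordinate and one sample to spare is enough. This step compares tangent spaces, as in Connelly's work on global rigidity~\cite{connelly}. It has an analogue in Jord\'an's theorem that a graph which is rigid in dimension $d+1$ is globally rigid in dimension $d$~\cite{jordan}. It ends by finding the rows of $\mX$ as sparse vectors of their span, an idea from~\cite{spielman}.

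\subsubsection*{Related Results}
Sitharam, Tarifi, and Wang~\cite{sitharam} introduced the rigidity viewpoint into dictionary learning and arrived at the same count of equations and unknowns. They study local uniqueness for prescribed supports, and we do not use their results. Dimension arguments also give the number of generic measurements needed in bilinear problems such as blind deconvolution~\cite{kech}. The capacity pre-log of spatially sparse multiple-antenna channels with unknown parameters was recently studied in~\cite{xiong}.

\subsubsection*{Notation}
We write $[m]=\{1,\dots,m\}$, and logarithms are natural. The columns of $\mA$, $\mD$, and $\mX$ are $\va_i$, $\vd_i$, and $\vx_j$, and $\ve_i$ is a standard unit column vector. The symbols $\vg$, $\vu$, and $\vxi$ denote row vectors. The number of nonzero entries of a vector or matrix is $\|\cdot\|_0$. A $d\times m$ matrix with $d\le m$ has \emph{full spark} if any $d$ of its columns are linearly independent. A \emph{monomial} matrix is a permutation matrix times an invertible diagonal matrix. Finally, $\trdeg(\cdot)$ is the transcendence degree over $\QQ$ of the field generated by the entries of the arguments.

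\section{System Model}

A \emph{pattern} is a list $\cS=(\cS_1,\dots,\cS_p)$ of subsets of $[m]$, and its size is $|\cS|=\sum_j|\cS_j|$. A matrix $\mX\in\RR^{m\times p}$ is \emph{supported on} $\cS$ if $X_{ij}=0$ whenever $i\notin\cS_j$. The other $|\cS|$ entries are its \emph{free} entries. The samples that use atom $i$, and those that use some atom of a set $\cJ\subseteq[m]$, are
\[
\cT_i=\{j: i\in\cS_j\},\qquad \cN(\cJ)=\bigcup_{i\in\cJ}\cT_i .
\]

We observe
\begin{equation}\label{eq:model}
\mY=\mD\mX
\end{equation}
where $\mD\in\RR^{n\times m}$ and $\mX$ is supported on $\cS$. Unless stated otherwise, the sets $\cS_j$ are independent and uniformly distributed over the $k$-subsets of $[m]$. Given $\cS$, the entries of $\mD$ and the free entries of $\mX$ have an arbitrary joint probability density.

We call a pair $(\mD,\mX)$ \emph{generic} if the entries of $\mD$ and the free entries of $\mX$ are algebraically independent over $\QQ$. There are countably many nonzero rational polynomials, and each vanishes on a null set. Hence the pair in~\eqref{eq:model} is generic almost surely. In a generic pair, $\mD$ has full spark and $\|\mX\|_0=|\cS|$.

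For a monomial matrix $\mG$, the pair $(\mD\mG^{-1},\mG\mX)$ gives the same data and is equally sparse. We call it \emph{equivalent} to $(\mD,\mX)$. The pair $(\mD,\mX)$ is \emph{identifiable} if every $(\mD',\mX')\in\RR^{n\times m}\times\RR^{m\times p}$ with
\begin{equation}\label{eq:competitor}
\mD'\mX'=\mD\mX,\qquad \|\mX'\|_0\le\|\mX\|_0
\end{equation}
is equivalent to it. Only the total number of nonzero entries of $\mX'$ is restricted. In particular, identifiability implies uniqueness among all factorizations with $k$-sparse columns.

All limits are taken as $m\to\infty$, with $n$, $k$, and $p$ depending on $m$ and
\begin{equation}\label{eq:regime}
1\le k\le n-2,\qquad n\le m,\qquad (\log m)^2/n\to0 .
\end{equation}

\section{The Counting Bound}

A sample whose coefficients are known acts as a pilot: it gives $n$ linear equations for $\mD$, and $m$ linearly independent pilots determine $\mD$. If the coefficients are unknown, they absorb $k$ of the $n$ equations. One therefore expects a sample to be worth at most a fraction $1-k/n$ of a pilot. The next proposition records this standard necessary condition, together with the coupon-collector bound.

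\begin{prop}\label{prop:converse}
\begin{enumerate}
\item[(a)] If $np<m(n-1)+|\cS|$, then no generic pair is identifiable.
\item[(b)] Fix $\epsilon\in(0,1)$ and assume~\eqref{eq:regime}. If $p\le(1-\epsilon)p^\star$, then the probability that $(\mD,\mX)$ is identifiable tends to zero.
\end{enumerate}
In both cases, the competing matrix $\mX'$ can be taken to be supported on $\cS$.
\end{prop}

\begin{IEEEproof}
(a) View~\eqref{eq:model} as a polynomial map from $\RR^{nm+|\cS|}$ to $\RR^{np}$. At a generic pair, its Jacobian has the largest possible rank, so the rank is constant nearby. By the constant rank theorem, the preimage of $\mY$ contains a manifold of dimension at least $nm+|\cS|-np>m$. The pairs equivalent to $(\mD,\mX)$ form finitely many smooth $m$-parameter families, which cannot cover this manifold.

(b) If $p^\star=mn/(n-k)$, then $p(n-k)<m(n-1)$ for $n>1/\epsilon$, and (a) applies. Otherwise $k\le\log m$, and the expected number of atoms used by no sample is $\mu=m(1-k/m)^p\ge m^{\epsilon-o(1)}$. Two given atoms are both unused with probability at most $(1-k/m)^{2p}$, so the variance of this number is at most $\mu$. By Chebyshev's inequality, some atom is unused with probability at least $1-1/\mu$. That atom can be changed arbitrarily.
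\end{IEEEproof}

The count does not show that the equations are independent. It also says nothing about distant solutions, or about the exponentially many other patterns.

\section{Achieving the Counting Bound}

\subsection{The Linearized Input-Output Relation}

It will be useful to vary the number of rows of the dictionary. Let $2\le d\le m$, let $\mA\in\RR^{d\times m}$ have no zero column, and let $\mX$ be supported on $\cS$. Free entries of $\mX$ are allowed to vanish. The Jacobian of the product map at $(\mA,\mX)$ is the linear map
\begin{equation}\label{eq:jacobian}
J_{\mA,\mX}(\mE,\mZ)=\mE\mX+\mA\mZ
\end{equation}
where $\mE\in\RR^{d\times m}$ and $\mZ$ is supported on $\cS$. Its kernel contains the $m$-dimensional space of \emph{scalings}
\[
(\mE,\mZ)=(\mA\mL,-\mL\mX),\qquad \mL\text{ diagonal}.
\]
If the kernel contains nothing else, we call $(\mA,\mX)$ a \emph{witness} for $\cS$. A pattern is \emph{$d$-rigid} if it has a witness with $d$ rows. A nonempty pattern is \emph{redundantly $d$-rigid} if deleting any one of its sets leaves a $d$-rigid pattern.

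\begin{lem}\label{lem:basic}
Let $\cS$ be $d$-rigid.
\begin{enumerate}
\item[(a)] Every generic pair with $d$ rows is a witness for $\cS$.
\item[(b)] In every witness, $\mX$ has rank $m$.
\item[(c)] If $d<m$, then $\cS$ is $(d+1)$-rigid.
\item[(d)] Appending a set of at most $d$ elements to $\cS$ preserves $d$-rigidity.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) At a witness, some minor of~\eqref{eq:jacobian} of order $dm+|\cS|-m$ is nonzero. This minor is an integer polynomial, so it is nonzero at every generic pair.

(b) Suppose that $\vu\mX=\mathbf 0$ and $u_i\ne0$. If $\vw$ is not a multiple of $\va_i$, then $(\vw\vu,\mathbf 0)$ lies in the kernel and is not a scaling.

(c) Append a zero row to the matrix $\mA$ of a witness. For a kernel element, the new row of $\mE$ annihilates $\mX$, so it vanishes by (b). The other rows of $\mE$, together with $\mZ$, form a scaling.

(d) Take a generic pair for the longer pattern. By (a), the old columns force $\mE=\mA\mL$ and $\vz_j=-\mL\vx_j$. The new column then satisfies $\mA(\mL\vx+\vz)=\mathbf 0$, and full spark gives $\vz=-\mL\vx$.
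\end{IEEEproof}

We also use two standard facts about fields of characteristic zero~\cite[Ch.~VIII, \S5]{lang}. Let the entries of $\vth\in\RR^r$ be algebraically independent over $\QQ$, and let $f$ be a polynomial map with rational coefficients.
\begin{enumerate}
\item[(F1)] The number $\trdeg(f(\vth))$ equals the rank of the Jacobian of $f$ at $\vth$.
\item[(F2)] For each $a\in[r]$, the partial derivative $\partial/\partial\theta_a$ on $\QQ(\vth)$ extends to a derivation of $\RR$. This is an additive map $\partial_a\colon\RR\to\RR$ with $\partial_a(xy)=(\partial_ax)y+x(\partial_ay)$.
\end{enumerate}

\subsection{Identifiability Analysis}

The following theorem matches Proposition~\ref{prop:converse} whenever $n-k\to\infty$.

\begin{thm}\label{thm:main}
Fix $\epsilon\in(0,1)$ and assume~\eqref{eq:regime}. If
\begin{equation}\label{eq:enough}
p\ge(1+\epsilon)\max\left\{\frac{mn}{n-k-1},\ \frac mk\log m\right\}
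\end{equation}
then the probability that $(\mD,\mX)$ is identifiable tends to one.
\end{thm}

\begin{IEEEproof}
We first show that redundant $(n-1)$-rigidity implies identifiability. We then show that the random pattern has this property.

\subsubsection*{From rigidity to uniqueness}
Let $\cS$ be any redundantly $(n-1)$-rigid pattern whose sets have at most $n-1$ elements. Let $(\mD,\mX)$ be generic, and let $(\mD',\mX')$ satisfy~\eqref{eq:competitor}. Denote the rows of $\mX'$ by $\vxi'_i$, and let $\bar\mD$ consist of the first $n-1$ rows of $\mD$. By Lemma~\ref{lem:basic}, both $(\bar\mD,\mX)$ and $(\mD,\mX)$ are witnesses for $\cS$. Hence, by (F1),
\begin{equation}\label{eq:trdeg}
\trdeg(\mY)=r,\qquad r=m(n-1)+|\cS| .
\end{equation}

\emph{Step 1: the competitor has no parameter to spare.}
Call an index $i$ active if $\vd'_i\ne\mathbf 0$ and $\vxi'_i\ne\mathbf 0$. After passing to an equivalent pair, we may assume that each active column $\vd'_i$ has a designated entry equal to $1$. Let $\vth$ list the other $n-1$ entries of each active column, and the nonzero entries of each active row. By~\eqref{eq:competitor}, this list has at most $r$ members. Moreover, $\mY=\sum_i\vd'_i\vxi'_i$ is an integer polynomial in $\vth$. It follows from~\eqref{eq:trdeg} that $\vth$ has exactly $r$ members and that they are algebraically independent. In particular, every index is active and $\|\mX'\|_0=|\cS|$.

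By (F1), the $r$ matrices $\partial\mY/\partial\theta_a$ are linearly independent. They lie in the range of $J_{\mD',\mX'}$, taken with respect to the pattern of nonzero entries of $\mX'$. The domain of this map has dimension $r+m$. Thus $(\mD',\mX')$ is a witness for its own pattern, and Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:rankXprime}
\rank\mX'=m .
\end{equation}

\emph{Step 2: the row spaces agree.}
Let $\cV$ be the range of $J_{\mD,\mX}$. Apply the derivation $\partial_a$ of (F2) entrywise to $\mY=\mD\mX$. Since $\partial_a0=0$, the matrix $\partial_a\mX$ is supported on $\cS$, and so
\[
\frac{\partial\mY}{\partial\theta_a}=(\partial_a\mD)\mX+\mD(\partial_a\mX)\in\cV .
\]
Fix $i$. Differentiation with respect to the entries of $\vd'_i$ gives $\ve_\ell\vxi'_i\in\cV$ for each of the $n-1$ nondesignated positions $\ell$. Differentiation with respect to a nonzero $X'_{ij}$ gives $\vd'_i\ve_j^T\in\cV$, and a linear combination of these matrices gives $\vd'_i\vxi'_i\in\cV$. The vector $\vd'_i$ and the $n-1$ unit vectors span $\RR^n$. Therefore $\vw\vxi'_i\in\cV$ for all $\vw\in\RR^n$.

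Take $\vw=\ve_n$. There are $\mE$ and $\mZ$, with $\mZ$ supported on $\cS$, such that
\begin{equation}\label{eq:lastrow}
\ve_n\vxi'_i=\mE\mX+\mD\mZ .
\end{equation}
The first $n-1$ rows on the left vanish. Because $(\bar\mD,\mX)$ is a witness, $\mZ=-\mL\mX$ for some diagonal $\mL$. The last row of~\eqref{eq:lastrow} now shows that $\vxi'_i$ lies in the row space of $\mX$. Consequently, $\mX'=\mG\mX$ for some $m\times m$ matrix $\mG$, which is invertible by~\eqref{eq:rankXprime}. Since $\mX$ has rank $m$, we also obtain $\mD'=\mD\mG^{-1}$.

\emph{Step 3: mixing rows increases their weight.}
Let $\vg$ be a row vector with support $\cJ\subseteq[m]$, where $t=|\cJ|\ge2$, and let $i\in\cJ$. We claim that
\begin{equation}\label{eq:weight}
\|\vg\mX\|_0>|\cT_i| .
\end{equation}
Normalize $g_i=1$, so that $\trdeg(\vg)\le t-1$. Suppose that $\vg\mX$ vanishes at exactly $v$ positions of $\cN(\cJ)$. In each of these $v$ columns of $\mX$, one free entry is a rational function of $\vg$ and of the other entries of that column. Thus
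\[
|\cS|=\trdeg(\mX)\le\trdeg(\vg,\mX)\le t-1+|\cS|-v .
\]
This gives $v\le t-1$ and $\|\vg\mX\|_0\ge|\cN(\cJ)|-t+1$. To prove~\eqref{eq:weight}, it remains to show that $|\cN(\cJ)\setminus\cT_i|\ge t$.

Suppose not. Then we can delete one sample so that at most $t-2$ samples of $\cN(\cJ)\setminus\cT_i$ remain. Let $\tilde\mX$ be $\mX$ without the deleted column. Since $|\cJ\setminus\{i\}|=t-1$, there is a nonzero $\vu$, supported on $\cJ\setminus\{i\}$, such that $\vu\tilde\mX$ vanishes outside $\cT_i$. The pair
\[
(\mE,\mZ)=(\bar\vd_i\vu,\,-\ve_i\vu\tilde\mX)
\]
then lies in the kernel of $J_{\bar\mD,\tilde\mX}$. It is not a scaling, because no other column of $\bar\mD$ is parallel to $\bar\vd_i$. By Lemma~\ref{lem:basic}(a), this contradicts redundant rigidity, and~\eqref{eq:weight} follows.

Since $\det\mG\neq0$, there is a permutation $\sigma$ with $G_{i,\sigma(i)}\ne0$ for all $i$. By~\eqref{eq:weight}, we have $\|\vxi'_i\|_0\ge|\cT_{\sigma(i)}|$, with equality only if row $i$ of $\mG$ has a single nonzero entry. Both sides sum over $i$ to $|\cS|$. Hence $\mG$ is monomial, and $(\mD,\mX)$ is identifiable.

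\subsubsection*{Reduction to sparse samples}
Let $1\le s\le k<d\le m$. Suppose that the sets $\cS_j$ are independent and that $\cS_j$ is a uniform $k_j$-subset of $[m]$, where $s\le k_j\le k$. Form a second pattern $\cR^\circ$ by drawing $p$ independent uniform $s$-subsets and keeping each of them, independently, with probability
\begin{equation}\label{eq:lambda}
\lambda=\frac{d-k}{d-s}.
\end{equation}
We show that
\begin{equation}\label{eq:comparison}
\Pr[\cS\text{ is not $d$-rigid}]\le dm\,\Pr[\cR^\circ\text{ is not $d$-rigid}] .
\end{equation}

Generate the sets as follows, independently for each $j$. Draw a uniform $d$-subset $\cB_j\subseteq[m]$ and a uniform $s$-subset $\cR_j\subseteq\cB_j$. Then obtain $\cS_j$ by adding to $\cR_j$ a uniform $(k_j-s)$-subset of $\cB_j\setminus\cR_j$. By symmetry, $\cR_j$ and $\cS_j$ are uniform subsets of $[m]$.

Condition on all the sets $\cR_j$ and $\cB_j$, and fix a pair $(\mA,\mX)$ with $d$ rows that is generic for the pattern $(\cR_1,\dots,\cR_p)$. For a pattern $\cU$ with $\cR_j\subseteq\cU_j\subseteq\cB_j$, define
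\[
\cF(\cU)=\bigl\{\mE\in\RR^{d\times m}:\ \mE\vx_j\in\spn\{\va_i:i\in\cU_j\}\text{ for all }j\bigr\},
\qquad f(\cU)=\dim\cF(\cU)-m .
\]
Because $\mA$ has full spark, $\mE$ determines $\mZ$ in the equation $\mE\mX+\mA\mZ=\mathbf 0$. Thus $\cF(\cU)$ is isomorphic to the kernel of~\eqref{eq:jacobian} for the pattern $\cU$. It follows that $0\le f(\cU)\le dm$, and that $\cU$ is $d$-rigid if $f(\cU)=0$.

Fix $j$ and all sets of $\cU$ other than $\cU_j$. The vectors $\va_i$, $i\in\cB_j$, form a basis of $\RR^d$. The choice $\cU_j=\cB_j$ therefore imposes no constraint, and we denote the resulting space by $\cF_0$. For $i\in\cB_j\setminus\cR_j$, let $\psi_i$ be the linear functional on $\cF_0$ that returns the coefficient of $\va_i$ in the expansion of $\mE\vx_j$ in this basis. Then
\[
\dim\cF(\cU)=\dim\cF_0-\rank\{\psi_i: i\in\cB_j\setminus\cU_j\}.
\]
Choose a maximal linearly independent subfamily of the $d-s$ functionals, and let $h$ be its size. Each of its indices belongs to $\cB_j\setminus\cS_j$ with probability $(d-k_j)/(d-s)\ge\lambda$. For $\cU_j=\cS_j$, the expected rank is thus at least $\lambda h$. The rank equals $h$ for $\cU_j=\cR_j$ and $0$ for $\cU_j=\cB_j$. Hence
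\begin{equation}\label{eq:onestep}
\mathbb E\, f(\dots,\cS_j,\dots)\le\lambda f(\dots,\cR_j,\dots)+(1-\lambda)f(\dots,\cB_j,\dots).
\end{equation}

The sets are conditionally independent, so we can apply~\eqref{eq:onestep} for $j=1,\dots,p$ in turn. We obtain $\mathbb E f(\cS)\le\mathbb E f(\cU^\circ)$, where, independently for each $j$, the set $\cU^\circ_j$ equals $\cR_j$ with probability $\lambda$ and $\cB_j$ otherwise. The sets $\cB_j$ impose no constraint, and the remaining sets of $\cU^\circ$ form the pattern $\cR^\circ$. By Lemma~\ref{lem:basic}(a), $f(\cU^\circ)=0$ whenever $\cR^\circ$ is $d$-rigid. Markov's inequality and an average over the conditioning now give~\eqref{eq:comparison}.

\subsubsection*{Rigidity of the random pattern}
For sparse samples we construct a witness directly. The construction is given in the Appendix and yields the following lemma.

\begin{lem}\label{lem:sparse}
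Fix $\epsilon\in(0,1)$. Let the positive integers $s$, $q$, $N$ depend on $m$, with
\[
q\le m,\qquad s^2/q\to0,\qquad N\ge(1+\epsilon)\max\{m,(m/s)\log m\},
\]
and put $L=sN/m$. There is $c=c(\epsilon)>0$ such that, for all large $m$, a pattern of $N$ independent uniform $s$-subsets of $[m]$ is redundantly $d$-rigid for all $d$ with $q\le d\le m$, except with probability at most
\begin{equation}\label{eq:sparsebound}
q\bigl(6mL\,e^{-(1-\epsilon/4)L}+e^{-cm}\bigr).
\end{equation}
\end{lem}

Set
\[
d=n-1,\qquad s_0=\lceil10\log m\rceil,\qquad q=\min\{n-1,\lceil(\log m)^3\rceil\}.
\]
By~\eqref{eq:regime}, $s_0^2/q\to0$.

If $k\le s_0$, apply Lemma~\ref{lem:sparse} with $s=k$ and $N=p$. We have $L\ge(1+\epsilon)\log m$ and $(1-\epsilon/4)(1+\epsilon)\ge1+\epsilon/2$. The bound~\eqref{eq:sparsebound} is decreasing in $L$ in this range, so it is $O(m^{-\epsilon/2}(\log m)^4)$ and tends to zero.

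If $k>s_0$, we allow the sets to have any fixed sizes $k_j\in[s_0,k]$. By Lemma~\ref{lem:basic}(d), it suffices to treat
\[
p=\lceil(1+\epsilon)mn/(n-k-1)\rceil\le3m^2 .
\]
Delete one given sample and apply~\eqref{eq:comparison}, with $s=s_0$, to the other $p-1$ samples. Since $\lambda\ge(n-k-1)/n$, the number of sets in $\cR^\circ$ is binomial with mean at least $(1+\epsilon)m-1$. By the Chernoff bound, this number is at least $N=\lceil(1+\epsilon/2)m\rceil$, except with probability exponentially small in $m$. Apply Lemma~\ref{lem:sparse}, with $\epsilon/2$ in place of $\epsilon$, to the first $N$ of these sets, and append the others by Lemma~\ref{lem:basic}(d). Here $L\ge10\log m$ and $1-\epsilon/8\ge7/8$. For large $m$, the pattern $\cR^\circ$ therefore fails to be $d$-rigid with probability at most $m^{-7}$. A union bound over the deleted sample gives
\[
\Pr[\cS\text{ is not redundantly $d$-rigid}]\le p\cdot dm\cdot m^{-7}\le3m^{-3}.
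\]

In both cases, $\cS$ is redundantly $(n-1)$-rigid with probability tending to one. The pair $(\mD,\mX)$ is generic almost surely, so the first part of the proof applies.
\end{IEEEproof}

We can now return to the model of~\cite{sakata,krzakala,kabashima}.

\begin{cor}\label{cor:bernoulli}
Let $0<\rho<\alpha\le1$ and $\beta>0$. Let $n\le m$, $n/m\to\alpha$, and $p/m\to\beta$. Suppose that the events $\{i\in\cS_j\}$ are independent and have probability $\rho$. Then the probability that $(\mD,\mX)$ is identifiable tends to one if $\beta>\alpha/(\alpha-\rho)$, and to zero if $\beta<\alpha/(\alpha-\rho)$.
\end{cor}

\begin{IEEEproof}
In the first case, choose $\rho'\in(\rho,\alpha)$ with $\beta>\alpha/(\alpha-\rho')$, and put $k=\lfloor\rho'm\rfloor$. Then~\eqref{eq:enough} holds for some fixed $\epsilon>0$ and all large $m$. By the Chernoff bound, all sizes $|\cS_j|$ lie in $[s_0,k]$ with probability tending to one. Given their sizes, the sets are independent and uniform, so the case $k>s_0$ of the preceding proof applies. In the second case, $|\cS|/(mp)\to\rho$ in probability, and Proposition~\ref{prop:converse}(a) applies.
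\end{IEEEproof}

Note that the distribution of $\mD$ and of the coefficients enters only through genericity. The entries need not be Gaussian, centered, or independent, and the atoms may be arbitrarily coherent. Nor is the usual condition $2k\le n$ required.

\section{Conclusions}

A generic dictionary is determined by $(1+\epsilon)p^\star$ randomly supported samples, and not by $(1-\epsilon)p^\star$ samples, whenever $n-k\to\infty$ and $\log m=o(\sqrt n)$. For $k\ge\log m$, the threshold is the counting bound $mn/(n-k)$. For example, a twofold overcomplete dictionary with $k=n/2$ needs asymptotically two samples per atom. Not knowing the supports costs nothing to first order, because the converse holds even when they are revealed.

The mechanism is the one found in~\cite{doerpinghaus} for fading channels: coordinates that are not needed to describe the data serve to learn the system. Inequality~\eqref{eq:onestep} gives the rate of exchange. A $k$-sparse sample is at least as useful as a very sparse sample that is erased with probability about $k/n$, and very sparse samples are almost as useful as pilots.

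Several questions remain open. When $n-k$ stays bounded, our two bounds differ by the factor $(n-k)/(n-k-1)$, and the case $k=n-1$ is not covered. The proof controls the rank of the Jacobian but not its conditioning, so it gives no guarantee at a noise level that stays fixed as the dimensions grow. Finally, we do not know whether the threshold can be approached in polynomial time.

\appendices
\section{Proof of Lemma~\ref{lem:sparse}}

\begin{IEEEproof}
Fix a partition of $[m]$ into color classes $\cI_1,\dots,\cI_q$, each of size at most $\lceil m/q\rceil\le2m/q$. Call a set \emph{rainbow} if its elements have distinct colors. Call it \emph{$\ell$-good} if it is rainbow and disjoint from $\cI_\ell$. Consider the following condition on the pattern.
\begin{enumerate}
\item[(H)] For every $\ell\in[q]$ and every nonempty $\cJ\subseteq[m]\setminus\cI_\ell$, at least $|\cJ|+1$ sets of the pattern are $\ell$-good and meet $\cJ$.
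\end{enumerate}

\subsubsection*{A witness}
Assume (H). Delete any one set, and for the moment discard all sets that are not rainbow. Define $\mA\in\RR^{q\times m}$ by $\va_i=\ve_\ell$ for $i\in\cI_\ell$. Let $\mX$ have algebraically independent free entries on the remaining pattern, and suppose that $\mE\mX+\mA\mZ=\mathbf 0$.

If the $j$th set is $\ell$-good, then the $(\ell,j)$ entry of $\mA\mZ$ is zero. Hence
\begin{equation}\label{eq:decoupled}
\sum_{i\notin\cI_\ell}E_{\ell i}X_{ij}=0 .
\end{equation}
By (H) and Hall's marriage theorem, the atoms outside $\cI_\ell$ can be matched to distinct remaining $\ell$-good sets that contain them. The determinant of the corresponding square submatrix of $\mX$ is a nonzero polynomial in the free entries, so this submatrix is invertible. Thus~\eqref{eq:decoupled} gives $E_{\ell i}=0$ for all $i\notin\cI_\ell$. As this holds for every $\ell$, we have $\mE=\mA\mL$ with $\mL$ diagonal, and then $\mA(\mL\mX+\mZ)=\mathbf 0$. The columns of $\mA$ indexed by a rainbow set are linearly independent, so $\mZ=-\mL\mX$.

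The remaining pattern is therefore $q$-rigid. By Lemma~\ref{lem:basic}(c), it is $d$-rigid for $q\le d\le m$. Since $s\le q$ for large $m$, Lemma~\ref{lem:basic}(d) allows us to restore the discarded sets. It remains to bound the probability that (H) fails.

\subsubsection*{One set}
Fix $\ell$ and $\cJ\subseteq[m]\setminus\cI_\ell$ with $|\cJ|=t$. Let $\pi_{\cJ}$ be the probability that a uniform $s$-subset is $\ell$-good and meets $\cJ$. We claim that
\begin{equation}\label{eq:pi}
\pi_{\cJ}\ge(1-\eta)\bigl(1-e^{-st/m}\bigr),\qquad\eta=2s^2/q\to0 .
\end{equation}
Draw $i_1,\dots,i_s$ independently and uniformly from $[m]$. Given that they are distinct, they form a uniform $s$-subset. So $\pi_{\cJ}$ is at least the probability that the draws have distinct colors, avoid $\cI_\ell$, and meet $\cJ$.

The draws meet $\cJ$ with probability $\nu=1-(1-t/m)^s\ge1-e^{-st/m}$. Suppose that they meet $\cJ$ but violate one of the other two requirements. Then there is an index $u$ such that the draws other than $i_u$ meet $\cJ$, and the color of $i_u$ is either $\ell$ or the color of another draw. For a given $u$, this event has probability at most $\nu\cdot2s/q$. Summing over $u$ proves~\eqref{eq:pi}.

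\subsubsection*{The union bound}
Fix $\ell$. A set $\cJ$ of size $t$ violates (H) if a binomial variable with parameters $N$ and $\pi_{\cJ}$ is at most $t$. Put
\[
b=\epsilon/4,\qquad\delta=8^{-2/\epsilon},\qquad a=\log(2/\delta).
\]
Note that $L\ge s$ and $L\ge(1+\epsilon)\log m$. We take $m$ large and distinguish three ranges of $t$.

\emph{Small sets: $st/m<b$.} By~\eqref{eq:pi}, the mean is at least $\mu=(1-b)Lt\ge t$. The Chernoff bound gives a probability of at most
\[
e^{-\mu}(e\mu/t)^t\le\bigl(eL\,e^{-(1-b)L}\bigr)^t .
\]
There are at most $m^t$ sets of size $t$, and $emL\,e^{-(1-b)L}\to0$. Summing the geometric series, we find that this range contributes at most $6mL\,e^{-(1-b)L}$.

\emph{Intermediate sets: $b\le st/m\le a$.} Here $\pi_{\cJ}\ge b/2$ and $t\le aN/L\le bN/4$. The Chernoff bound gives a probability of at most $e^{-bN/16}$. The number of sets of size $t$ is at most
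\[
(em/t)^t\le(es/b)^{t}\le(eL/b)^{aN/L}=e^{o(N)} .
\]
There are at most $m\le N$ values of $t$, so this range contributes at most $e^{-bN/32}$.

\emph{Large sets: $st/m>a$.} Here $1-\pi_{\cJ}\le\eta+e^{-a}\le\delta$. A violation requires at least $N-m\ge\epsilon N/2$ of the $N$ trials to fail. This has probability at most $2^N\delta^{\epsilon N/2}=4^{-N}$. There are at most $2^m\le2^N$ sets, so this range contributes at most $2^{-N}$.

Adding the three contributions, using $N\ge m$, and summing over the $q$ colors gives~\eqref{eq:sparsebound}.
\end{IEEEproof}

\end{document}
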